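# A short proof of the Dirichlet formula for $(\partial_t+A)^s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Willems proved that an $L^p$-solution of $(\partial_t+A)^su=0$ on $(t_0,\infty)$ is given by an explicit formula in terms of its past. We give a short proof under the same hypotheses. The formula is a Taylor expansion with vanishing remainder, and it can be proved as Taylor's formula is: one differentiates the expansion, and the result telescopes. Integer and fractional orders are treated together.

## 1. The theorem

Let $(S(r))_{r\ge0}$ be a strongly measurable semigroup on a complex Banach space $X$, with
$$\|S(r)\|\le Me^{-wr},\qquad w>0.$$
Its orbits are continuous on $(0,\infty)$ [6, Theorem 10.2.3], but need not be continuous at $0$. Its generator $-A$ is the operator whose resolvent is the Laplace transform of $S$. In particular, $A$ has the bounded inverse
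$$Rx=\int_0^\infty S(r)x\,dr .$$

Let $1\le p<\infty$ and $E=L^p(\mathbb R;X)$. For $\beta>0$ and $f\in E$ put
$$\varphi_\beta(r)=\frac{r^{\beta-1}}{\Gamma(\beta)},\qquad I^\beta f(t)=\int_0^\infty\varphi_\beta(r)\,S(r)f(t-r)\,dr,$$
and let $I^0f=f$. Let $B=\partial_t+A$, with domain $W^{1,p}(\mathbb R;X)\cap L^p(\mathbb R;\operatorname{dom}A)$. As in [8], the operator $(\partial_t+A)^s$ is
$$D^s=B^{\lceil s\rceil}I^{\lceil s\rceil-s},\qquad \operatorname{dom}D^s=\{u\in E: I^{\lceil s\rceil-s}u\in\operatorname{dom}B^{\lceil s\rceil}\}.$$
The same formulas define these operators for functions on a half-line $(-\infty,t_0]$.

Given $s>0$, write
$$s=n+\alpha,\qquad n\in\{0,1,2,\dots\},\quad 0<\alpha\le1.$$
Define a measure $\mu$ on $[0,\infty)$ by $\mu=\delta_0$ if $\alpha=1$, and by
$$\mu(d\tau)=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}\,\frac{\tau^{-\alpha}}{1+\tau}\,d\tau=\frac{\sin\pi\alpha}{\pi}\,\frac{\tau^{-\alpha}}{1+\tau}\,d\tau$$
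if $\alpha<1$. By Euler's beta integral, $\mu$ is a probability measure.

**Theorem 1** (Willems [8, Theorem 4.5]). *Assume that*
$$p=1\ \text{ and }\ s\ge1,\qquad\text{or}\qquad 1<p<\infty\ \text{ and }\ s>1/p. \tag{H}$$
*Let $t_0\in\mathbb R$ and $g\in L^p(-\infty,t_0;X)$. Let $u\in\operatorname{dom}D^s$ satisfy*
$$D^su=0\ \text{ a.e. on }(t_0,\infty),\qquad u=g\ \text{ a.e. on }(-\infty,t_0).$$
*Then $u$ has a bounded continuous representative on $\mathbb R$. The derivatives $D^{\alpha+k-1}g$, $1\le k\le n$, exist, and they and $g$ have bounded continuous representatives on $(-\infty,t_0]$. For these representatives and every $h>0$,*
$$u(t_0+h)=\int S(h(1+\tau))\,g(t_0-h\tau)\,\mu(d\tau)+\sum_{k=1}^n\varphi_{\alpha+k}(h)\,S(h)\,D^{\alpha+k-1}g(t_0). \tag{1}$$

For non-integer $s$ we have $\alpha=\{s\}$ and $n=\lfloor s\rfloor$. For integer $s$, the right side of (1) is $\sum_{k=0}^{s-1}\frac{h^k}{k!}S(h)D^kg(t_0)$. So the theorem says that $u$ is the mild solution of [8, Definition 4.2], and it includes the regularity of $g$ required by that definition.

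## 2. Previous work and what is new

The only earlier proof of Theorem 1 that I know is the one in [8]. It first proves the index law $I^\beta I^\gamma=I^{\beta+\gamma}$ and, from the theory of the first-order Cauchy problem, two inversion formulas for $I^s$ and $D^s$ (Propositions 2.4, 2.6 and 3.3). Integer orders are handled by an induction (Proposition 4.9). For fractional orders, a further induction gives
$$\frac{\sin\pi\alpha}{\pi}\int_0^{a/b}\frac{\tau^{-\alpha}(a-b\tau)^{s-1}}{1+\tau}\,d\tau=(a+b)^{s-1}-\sum_{k=1}^n\binom{s-1}{n-k}a^{n-k}b^{\alpha+k-1}$$
(Lemma 4.11), which is then used to evaluate a double integral (Theorem 4.10).

There are related results for orders below one. Herman, Johnston and Toniazzi [5] and Biočić and Toaldo [2] give probabilistic representations for Markov semigroups. In that setting $\mu$ is the classical law of the overshoot of an $\alpha$-stable subordinator over level $1$ (see [1, Chapter III]). Garofalo and Staffilani [4] treat $(\partial_t-i\Delta)^s$ with prescribed past. These works do not cover general Banach spaces or orders $s>1$.

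**What is new is the proof.** When the integral in (1) is differentiated in $h$ with $t_0+h$ held fixed, the chain rule produces a factor $1+\tau$. This cancels the denominator of $\mu$, and what remains is the kernel of $I^{1-\alpha}$. The derivative of the whole right side of (1) then telescopes.

This removes the integral identity above, the double integral, the index law and the separate argument for integer orders. The inversion formula $u=I^sD^su$ becomes a consequence instead of a prerequisite. The only preliminaries are the three standard facts in Lemma 2, which we prove. No result of [8] is used.

Several ideas are borrowed. Telescoping is the textbook proof of Taylor's formula, whose integer-order version for semigroups is classical (see e.g. [3]). The semigroup $T$ below is the usual evolution semigroup, used for the fractional heat operator in [7]. The scalar analogue of Proposition 3 is the splitting of $\Gamma(s)$ into two incomplete gamma functions, and the link between (1) and the incomplete gamma function was observed in [8].

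## 3. The proof

### 3.1. Three standard facts

Let $S(r)$ and $R$ act on $E$ pointwise, and put
$$T(r)f=S(r)f(\cdot-r).$$
Then $T$ is a semigroup on $E$ with $\|T(r)\|\le Me^{-wr}$. Both $S$ and $T$ are strongly continuous on $E$ for $r>0$, by dominated convergence and continuity of translation. By Fubini's theorem, $E$-valued integrals of their orbits can be evaluated pointwise almost everywhere. Thus
$$I^\beta f=\int_0^\infty\varphi_\beta(r)\,T(r)f\,dr .$$

Put $J=I^1$. The bounded operators $J$ and $R$ commute with every $T(r)$. The semigroup law gives $T(h)Jf=\int_h^\infty T(r)f\,dr$. Hence, for every $f\in E$,
$$\frac{d}{dh}\,T(h)Jf=-T(h)f\quad(h>0),\qquad \lim_{h\downarrow0}T(h)Jf=Jf. \tag{2}$$
For the same reason, (2) holds with $(S,R)$ in place of $(T,J)$.

**Lemma 2.**

(a) *$J$ is injective.*

(b) *$JBv=v$ for all $v\in\operatorname{dom}B$.*

(c) *If (H) holds with $\beta$ in place of $s$, in particular if $\beta=1$, then $I^\beta f$ is bounded and continuous for all $f\in E$.*

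*Proof.* (a) If $Jf=0$, then (2) gives $T(h)f=0$, and hence $S(h)f=0$, for all $h>0$. Integrating in $h$ gives $Rf=0$, so $f=0$.

(b) Since $v\in W^{1,p}$, the map $h\mapsto v(\cdot-h)$ is $C^1$ into $E$, with derivative $-v'(\cdot-h)$. Apply the product rule to $RT(h)v=S(h)R\,v(\cdot-h)$. Using (2) for $(S,R)$, and then $v=RAv$, we get
$$\frac d{dh}\,RT(h)v=-T(h)v-RT(h)v'=-RT(h)Bv .$$
The function $RT(h)v$ tends to $Rv$ as $h\downarrow0$ and to $0$ as $h\to\infty$. Integration gives $Rv=RJBv$, and $R$ is injective.

(c) The hypothesis says that $\varphi_\beta(r)e^{-wr}$ belongs to $L^{p'}(0,\infty)$, where $1/p+1/p'=1$. Hölder's inequality gives $\sup_t\|I^\beta f(t)\|\le C\|f\|_E$. Applying this bound to $f(\cdot+\delta)-f$ gives continuity. ∎

### 3.2. Taylor's formula

For $h>0$ and $f\in E$ put
$$P(h)f=\int T(h(1+\tau))f\,\mu(d\tau).$$
Then $\|P(h)\|\le Me^{-wh}$, and $P(h)$ commutes with $J$.

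**Proposition 3.** *For all $s>0$, $u\in\operatorname{dom}D^s$ and $h>0$, we have in $E$*
$$u=P(h)u+\sum_{k=1}^n\varphi_{\alpha+k}(h)\,T(h)D^{\alpha+k-1}u+\int_0^h\varphi_s(r)\,T(r)D^su\,dr. \tag{3}$$

*Proof.* Put $u_k=B^kI^{1-\alpha}u$ for $0\le k\le n+1$. By the definition of $D^{\alpha+k-1}$ and Lemma 2(b),
$$u_k=D^{\alpha+k-1}u\quad\text{and}\quad Ju_k=u_{k-1}\qquad(1\le k\le n+1). \tag{4}$$
Let
$$G(h)=P(h)u+\sum_{k=1}^n\varphi_{\alpha+k}(h)\,T(h)u_k .$$
We differentiate $JG(h)$. The factor $J$ makes every term differentiable.

For $\alpha<1$, formula (2), the chain rule and the substitution $r=h\tau$ give
$$\begin{aligned}
\frac d{dh}\,P(h)Ju&=-\int(1+\tau)\,T(h(1+\tau))u\,\mu(d\tau)\\
&=-\frac{T(h)}{\Gamma(\alpha)\Gamma(1-\alpha)}\int_0^\infty\tau^{-\alpha}\,T(h\tau)u\,d\tau\\
&=-\varphi_\alpha(h)\,T(h)u_0 .
\end{aligned}\tag{5}$$
Differentiation under the integral is allowed because $(1+\tau)e^{-wh(1+\tau)}$ is bounded for $\tau\ge0$ and $h\ge\varepsilon>0$. For $\alpha=1$, the equality of the two ends of (5) is (2) itself.

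For $1\le k\le n$ we have $\varphi_{\alpha+k}'=\varphi_{\alpha+k-1}$. So (2) and (4) give
$$\frac d{dh}\big[\varphi_{\alpha+k}(h)\,T(h)Ju_k\big]=\varphi_{\alpha+k-1}(h)\,T(h)u_{k-1}-\varphi_{\alpha+k}(h)\,T(h)u_k. \tag{6}$$
Add (5) and the equations (6). The sum telescopes:
$$\frac d{dh}\,JG(h)=-\varphi_s(h)\,T(h)u_n=-\varphi_s(h)\,JT(h)D^su .$$

As $h\downarrow0$, we have $P(h)Ju\to Ju$ by (2) and dominated convergence, since $\mu$ has mass one. Also $\varphi_{\alpha+k}(h)\to0$ for $k\ge1$. Hence $JG(h)\to Ju$, and integration gives
$$Ju-JG(h)=J\int_0^h\varphi_s(r)\,T(r)D^su\,dr .$$
Cancelling $J$ by Lemma 2(a) proves (3). ∎

### 3.3. Proof of Theorem 1

Let $h\to\infty$ in (3). Since $G(h)$ decays exponentially, we get $u=I^sD^su$. By (4), $u_k=Ju_{k+1}$ for $1\le k\le n$. Lemma 2(c) therefore shows that $u,u_1,\dots,u_n$ have bounded continuous representatives, which we now use.

The operator $B$ is local, and $I^{1-\alpha}u(t)$ depends only on the values of $u$ up to time $t$. So the restrictions of $u$ and $u_k$ to $(-\infty,t_0]$ are $g$ and $D^{\alpha+k-1}g$. This proves the regularity assertions.

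Fix $h>0$. For almost every $t$, identity (3) reads
$$\begin{aligned}
u(t)={}&\int S(h(1+\tau))\,u(t-h-h\tau)\,\mu(d\tau)+\sum_{k=1}^n\varphi_{\alpha+k}(h)\,S(h)\,u_k(t-h)\\
&+\int_0^h\varphi_s(r)\,S(r)\,D^su(t-r)\,dr .
\end{aligned}\tag{7}$$
The last integral vanishes for $t\ge t_0+h$, because $D^su=0$ a.e. on $(t_0,\infty)$. All other terms are continuous in $t$; for the $\mu$-integral this follows from dominated convergence. Hence (7) holds for every $t\ge t_0+h$. At $t=t_0+h$ it is (1). ∎

## 4. Two by-products

Neither remark is needed for Theorem 1.

**A forcing term.** Under (H), the last integral in (7) is continuous in $t$ for every $u\in\operatorname{dom}D^s$, by the proof of Lemma 2(c). So (7) holds at every $t$. If $D^su=f$ on $(t_0,\infty)$, formula (1) therefore holds with the additional term $\int_0^h\varphi_s(r)S(r)f(t_0+h-r)\,dr$.

**The case $p=\infty$.** Condition (H) excludes this case, but Theorem 1 remains true for it, for every $s>0$. Keep the $L^\infty$ domains of $B$ and $D^s$, and carry out the computations in
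$$E=L^1(\mathbb R,e^{-w|t|/2}dt;X)\supset L^\infty(\mathbb R;X).$$
Translation is strongly continuous on this space, and $\|T(r)\|\le Me^{-wr/2}$. So the proofs of Lemma 2(a), Lemma 2(b) and Proposition 3 apply with $w/2$ in place of $w$.

To replace Lemma 2(c), let $f\in L^\infty$ and $\beta>0$. Then $I^\beta f$ is bounded, and it is the uniform limit as $\varepsilon\downarrow0$ of the functions
$$t\mapsto\int_\varepsilon^{1/\varepsilon}\varphi_\beta(r)S(r)f(t-r)\,dr .$$
These are continuous because translation is continuous in $L^1_{\mathrm{loc}}$. Section 3.3 now applies unchanged.
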